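\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tilt}{Tilt}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ot}{\otimes}
\newcommand{\C}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Sch}{{\mathbb S}}
\newcommand{\unit}{{\bf 1}}

\begin{document}

\title[Semisimplicity of tensor products]
{Semisimplicity of tensor products in symmetric rigid tensor categories}
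\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\C$ be a symmetric rigid tensor category over a field of
characteristic $p>0$, and define the rank of an object $V$ to be the
largest $m$ for which the antisymmetrizer is nonzero on $V^{\ot m}$.
We prove that a tensor product of semisimple objects of ranks
$m_1,\dots,m_r$ is semisimple whenever $\sum(m_i-1)<p$. This extends
the theorems of Serre (for groups) and Deligne (for group schemes)
to all symmetric rigid tensor categories, with the same bound. More
generally, for ranks and degrees less than $p$, our main result
(Theorem \ref{main}) says that a tensor product of Schur functors
preserves semisimplicity in every $\C$ if and only if its height is
less than $p$. We deduce it from a theorem on arbitrary split
reductive groups (Theorem \ref{general}), which extends the low
height theorems of Serre and of Balaji, Deligne and Parameswaran.
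The proof uses no fiber functor. It rests on a Hilbert--Mumford
criterion in tensor categories.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_1,\dots,V_r$ be nonzero semisimple finite dimensional
representations of a group over a field $k$. Their tensor product is
semisimple if $k$ has characteristic $0$, by Chevalley \cite{c}. In
characteristic $p>0$, Serre \cite{s1} obtained the same conclusion
under the assumption $\sum(\dim V_i-1)<p$. He then replaced
$\prod GL(V_i)$ by any reductive group, and $\bigotimes V_i$ by any
module of height less than $p$ (\cite{s3}, Theorem 6; see also
\cite{mc}, \cite{imp}). Deligne \cite{d2} extended the first result
to affine group schemes, and Balaji, Deligne and Parameswaran
\cite{bdp} extended the second.

Serre also studied the opposite implication, from a tensor
construction back to $V$, and suggested that symmetric rigid tensor
categories are its proper setting \cite{s2}. Gelaki \cite{g}
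confirmed this. For a partition $\lambda$ of an integer less than
$p$, he found the exact set $F(\lambda)$ of dimensions for which a
semisimple Schur functor $\Sch_\lambda V$ can come from a
non-semisimple object $V$.

To our knowledge, the direct theorem has remained confined to
Tannakian categories. In characteristic $p$ this leaves out, for
example, representations of group schemes in the Verlinde category
$\Ver_p$ \cite{ceo} and in the higher Verlinde categories
$\Ver_{p^n}$ \cite{beo}. The proofs in \cite{s1}, \cite{d2},
\cite{bdp} enlarge the group by exponentiation, and then use
structure theory to reach a reductive group. No such structure
theory is available in a general tensor category.

Even the statement needs care. The categorical dimension lies in $k$
and cannot measure size: if $V$ is the standard representation of
$GL(1|1)$ plus any number of trivial ones, then $V$ is semisimple
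and $V\ot V^*$ is not. We use instead the {\em rank} $\rk V$, the
largest $m$ for which the antisymmetrizer is nonzero on $V^{\ot m}$.
For a vector space this is the usual dimension. We prove that
{\em in every symmetric rigid tensor category of characteristic $p$,
a tensor product of nonzero semisimple objects $V_i$ is semisimple
provided that}
$$\sum_i(\rk V_i-1)<p,$$
and we find the exact analogue of this bound for Schur functors.

Here is an outline of the paper. Section 2 concerns a split
reductive group $G$. We show that if a $G$-module $X$ has height
less than $p$, then all its exterior powers, including those of
degree at least $p$, are tilting modules (see Theorem \ref{wedge}).
For $p>\dim X$ the exterior powers of a tilting module are clearly
tilting (cf. \cite{dm}, Section 6), but in our applications $\dim X$
can be exponential in $p$. The proof plays the Koszul complex
against the de Rham complex, a device which comes from \cite{fls}.

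In Section 3 we state the main results (Theorems \ref{main} and
\ref{general}) and develop the tools for their proofs. The role of a
homomorphism from a group to $G$ is taken by a symmetric monoidal
functor $\Phi$ from tilting $G$-modules to a tensor category $\C$.
We attach to a sub-object $U$ of $\Phi(X)$ a Pl\"ucker line
$D\subseteq\Phi(\wedge^uX)$, and prove an alternative of
Hilbert--Mumford type: either $\Phi$ reduces to a proper parabolic
subgroup, or some semi-invariant polynomial is nonzero on $D$. By
Section 2, such a polynomial comes from a semi-invariant multilinear
form. This form splits off $D$, and hence $U$. The idea of applying
instability theory \cite{k} to a Pl\"ucker point is borrowed from
the proofs of semistability of tensor products of vector bundles
\cite{rr}, \cite{imp}. Measuring instability by highest weights of
covariants goes back to Ness and Mumford \cite{n}, and the height
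filtration we use is due to Grosshans \cite{gr}.

Section 4 contains the proofs of the main results. There we also
combine them with \cite{g}, and obtain that below the height bound a
tensor product of Schur functors of positive heights is semisimple
exactly when its arguments are (see Corollary \ref{iff}).

Throughout, $k$ is an arbitrary field of characteristic $p>0$. A
symmetric rigid tensor category $\C$ is $k$-linear and abelian, has
objects of finite length and finite dimensional $\Hom$ spaces, and
satisfies $\End(\unit)=k$. Its symmetry is denoted by $c$. We use
freely that $\ot$ is exact, that $\unit$ is simple, and that
consequently a tensor product of nonzero morphisms is nonzero.

\section{From $X$ to $\wedge^nX$ for modules of low height}

\subsection{Good filtrations and heights.}
Let $G$ be a split connected reductive group over $k$, with a split
maximal torus and a system of positive roots. Modules are rational
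and finite dimensional (in each degree, in the case of graded
algebras). For a dominant weight $\lambda$, we denote by
$L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$
the simple, Weyl, dual Weyl and indecomposable tilting modules. A
module is {\em good} if it is filtered by dual Weyl modules, and
{\em tilting} if both it and its dual are good. We say that a module
{\em has highest weight} $\lambda$ if $\lambda$ occurs in it once
and all other weights are smaller.

The {\em height} of a weight $\lambda$ is
$$\hgt(\lambda):=\sum_{\alpha>0}\langle\lambda,\alpha^\vee\rangle,$$
and the height $\hgt(M)$ of a module is the largest height of its
weights. Simple roots have height $2$. For nonzero modules we have
$\hgt(M)=\hgt(M^*)\ge0$ and $\hgt(M\ot M')=\hgt(M)+\hgt(M')$. If
$\lambda$ is dominant of height $0$, then $\dim T(\lambda)=1$. Let
$M_{\le h}$ be the largest submodule of $M$ all of whose weights
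have height at most $h$.

We shall use the following standard facts. See \cite{j}, Chapters
II.4 and II.E, for the first four, and \cite{gr}, Section 9, for the
last.

\begin{itemize}
\item[(G1)] A module $M$ is good if and only if
$\Ext^1_G(\Delta(\mu),M)=0$ for all $\mu$, and then
$\Ext^j_G(\Delta(\mu),M)=0$ for all $j>0$. Hence the quotient of a
good module by a good submodule is good, and maps from tilting
modules lift along surjections with good kernel.

\item[(G2)] Tensor products of good modules are good. Thus tilting
modules form a rigid symmetric monoidal category $\Tilt(G)$.

\item[(G3)] Every tilting module is a direct sum of modules
$T(\lambda)$. The module $T(\lambda)$ has highest weight $\lambda$
and contains $\Delta(\lambda)$, and $T(\lambda)/\Delta(\lambda)$ is
filtered by Weyl modules.

\item[(G4)] If $M$ is good then so is $M_{\le h}$, and
$M_{\le h}/M_{\le h-1}$ is a direct sum of modules $\nabla(\lambda)$
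with $\hgt(\lambda)=h$. In particular, if $M$ has highest weight
$\lambda$, there is a nonzero map $M\to\nabla(\lambda)$, unique up
to a scalar, and it is surjective with good kernel
$M_{\le\hgt(\lambda)-1}$.

\item[(G5)] Let $G^+$ be the subgroup generated by the positive root
subgroups. If $A$ is a finitely generated commutative $G$-algebra,
then $A^{G^+}$ is finitely generated.
\end{itemize}

\begin{lemma}\label{cover}
Let $M$ have a filtration with sections $\nabla(\mu_j)$, and let
$T_j$ be tilting with highest weight $\mu_j$. Then there is a
surjection $\bigoplus_jT_j\to M$ with good kernel.
\end{lemma}

\begin{proof}
By (G1), the surjection $T_j\to\nabla(\mu_j)$ lifts to the $j$th
term of the filtration. The sum of these lifts is onto, and its
kernel is filtered by the kernels of the maps
$T_j\to\nabla(\mu_j)$.
\end{proof}

\subsection{Exterior powers.}
The next lemma is known; see \cite{s3} for the first part and
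\cite{fp} for estimates like the second. We include the short proof.

\begin{lemma}\label{alcove}
Suppose that $\hgt(X)<p$ and that no almost simple factor of $G$
acts trivially on $X$. Then

1) $X$ is tilting;

2) $\Ext^j_G(\Delta(\mu),L(p\nu))=0$ for all dominant $\mu,\nu$ and
all $j>\hgt(\nu)$.
\end{lemma}

\begin{proof}
Let $\rho$ be the half sum of the positive roots, and let
$\theta^\vee$ be the highest coroot of an irreducible component of
the root system. Suppose that $L(\lambda)$ is a composition factor
of $X$ and $\langle\lambda,\alpha^\vee\rangle>0$ for a simple root
$\alpha$ of this component. There is an increasing chain of
$\langle\rho,\theta^\vee\rangle$ coroots which starts with
$\alpha^\vee$ and ends with $\theta^\vee$, and $\lambda$ is positive
on each of them. Hence
$\langle\lambda+\rho,\theta^\vee\rangle\le\hgt(\lambda)+1\le p$. By
assumption, such a $\lambda$ exists for each component. It follows
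that
\begin{equation}\label{bounds}
0<\langle\rho,\beta^\vee\rangle<p\quad\text{and}\quad
\langle\lambda+\rho,\beta^\vee\rangle\le p
\end{equation}
for all positive roots $\beta$ and all composition factors
$L(\lambda)$ of $X$. The second inequality gives
$L(\lambda)=\nabla(\lambda)=\Delta(\lambda)$ (\cite{j}, II.5.6),
which proves 1).

Call a dominant weight $\gamma$ regular if no
$\langle\gamma+\rho,\beta^\vee\rangle$ is divisible by $p$, and set
$$\ell(\gamma):=\sum_{\beta>0}
\lfloor\langle\gamma+\rho,\beta^\vee\rangle/p\rfloor\ge0.$$
For regular $\gamma$, the strong linkage principle (\cite{j},
II.6.13 and II.6.6) shows that each composition factor $L(\gamma')$
of $\nabla(\gamma)/L(\gamma)$ has $\gamma'$ regular and
$\ell(\gamma')<\ell(\gamma)$. For $j\ge1$ there is a surjection
\begin{equation}\label{shift}
\Ext^{j-1}_G(\Delta(\mu),\nabla(\gamma)/L(\gamma))
\twoheadrightarrow\Ext^j_G(\Delta(\mu),L(\gamma)).
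\end{equation}
By induction, its target vanishes for $j>\ell(\gamma)$. By
(\ref{bounds}), the weight $p\nu$ is regular and
$\ell(p\nu)=\hgt(\nu)$. This proves 2).
\end{proof}

\begin{theorem}\label{wedge}
If $\hgt(X)<p$ then $\wedge^nX$ is a tilting $G$-module for every
$n\ge0$.
\end{theorem}

\begin{proof}
Dividing $G$ by the almost simple factors which act trivially on $X$
does not change $\hgt(X)$, and dual Weyl modules of the quotient are
dual Weyl modules of $G$. So we may assume that Lemma \ref{alcove}
applies. Since $X^*$ satisfies the same hypothesis, it is enough to
prove that $\wedge^nX$ and $\Sym^nX$ are good. We use induction on
$n$. The case $n\le1$ is Lemma \ref{alcove}, so let $n\ge2$.

Fix $\mu$ and write $\E^j(M):=\Ext_G^j(\Delta(\mu),M)$. For any
given $M$ we have $\E^j(M)=0$ for large $j$, by induction on the
height, because (\ref{shift}) holds for all dominant $\gamma$. Put
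$$\Omega^i:=\Sym^{n-i}X\ot\wedge^iX,\qquad 0\le i\le n.$$
By induction and (G2), $\Omega^i$ is good for $0<i<n$. The Koszul
complex $0\to\Omega^n\to\cdots\to\Omega^0\to0$ is exact, so
\begin{equation}\label{koszul}
\E^j(\Sym^nX)\cong\E^{j+n-1}(\wedge^nX),\qquad j\ge1.
\end{equation}

Now consider the de Rham complex
$\Omega=(\Omega^0\to\cdots\to\Omega^n)$. Let $\{x_a\}$ be a basis of
weight vectors of $X$. By the K\"unneth formula and the case of one
variable, $H^i(\Omega)$ has a basis consisting of the classes of the
forms
$$\prod_ax_a^{pe_a}\cdot\bigwedge_{a\in J}x_a^{p-1}dx_a,
\qquad |J|=i,\quad p\Big(i+\sum_a e_a\Big)=n.$$
Thus $H^i(\Omega)=0$ unless $n=ps$ for an integer $s\ge i$. In that
case every composition factor of $H^i(\Omega)$ is of the form
$L(p\nu)$, where $\nu$ is a sum of $s$ weights of $X$, so that
$\hgt(\nu)\le s(p-1)$. By Lemma \ref{alcove},
$\E^j(H^i(\Omega))\ne0$ forces $i+j\le s+s(p-1)=n$. Therefore the
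hyper-Ext groups satisfy
\begin{equation}\label{hyper}
\Ext_G^{t}(\Delta(\mu),\Omega)=0,\qquad t>n.
\end{equation}

The spectral sequence with $E_1^{i,j}=\E^j(\Omega^i)$ converges to
the same groups. For $j>0$, its only nonzero columns are $i=0$ and
$i=n$. So for $j\ge1$, the only differential which can reach the
position $(n,j)$ comes from $(0,j+n-1)$. By (\ref{hyper}) it is
onto. Together with (\ref{koszul}), this gives
$$\dim\E^j(\wedge^nX)\le\dim\E^{j+n-1}(\Sym^nX)
=\dim\E^{j+2n-2}(\wedge^nX),\qquad j\ge1.$$
Iterating, we get $\E^j(\wedge^nX)=0$ for all $j\ge1$. By
(\ref{koszul}) the same holds for $\Sym^nX$. Both modules are good
by (G1).
\end{proof}

\subsection{Modules over $GL(X)$.}
For a sequence ${\bf a}=(a_1,\dots,a_d)$ of nonnegative integers
with sum $n$, put
$\wedge^{\bf a}X:=\wedge^{a_1}X\ot\cdots\ot\wedge^{a_d}X$, and let
$\pr_{\bf a}:X^{\ot n}\to\wedge^{\bf a}X$ be the projection. The
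$GL(X)$-modules $\wedge^{\bf a}X$ are tilting. If $\mu$ is a
partition with at most $\dim X$ rows and $\mu'$ is its conjugate,
then $\wedge^{\mu'}X$ has highest weight $\mu$. We record two well
known facts.

\begin{lemma}\label{donkin}
Let $X$ be a $G$-module all of whose exterior powers are tilting.
Then every good $GL(X)$-module is a good $G$-module.
\end{lemma}

\begin{proof}
After twisting by a power of the determinant, it suffices to treat
$\nabla(\mu)$ for a partition $\mu$. The kernel of
$\wedge^{\mu'}X\to\nabla(\mu)$ is filtered by modules $\nabla(\nu)$
with $\nu<\mu$. Now use (G1), (G2) and induction.
\end{proof}

\begin{lemma}\label{perm}
Let ${\bf a},{\bf b}$ have sum $n$, and let
$g:\wedge^{\bf a}X\to\wedge^{\bf b}X$ be a $GL(X)$-map. Then
$g\circ\pr_{\bf a}=\pr_{\bf b}\circ\, z$ for some $z\in k[S_n]$.
\end{lemma}

\begin{proof}
We show that each $GL(X)$-map $X^{\ot n}\to\wedge^{\bf b}X$ has the
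form $\pr_{\bf b}\circ\, z$. If $\dim X\ge n$, such a map is
determined by the image of the generator $x_1\ot\cdots\ot x_n$,
where the $x_a$ are basis vectors. This image has weight $(1^n)$, so
it equals $\pr_{\bf b}(z(x_1\ot\cdots\ot x_n))$ for some $z$.

In general, take $Y=X\oplus X'$ of dimension at least $n$. For a
polynomial $GL(Y)$-module $P$, let $P^0$ be the part fixed by the
scalars of $GL(X')$. The functor $P\mapsto P^0$ is exact. It sends
$\Delta(\mu)$ and $\nabla(\mu)$ to the corresponding $GL(X)$-modules
if $\mu$ has at most $\dim X$ rows, and to $0$ otherwise
(\cite{gre}, Section 6.5). The map
$$\Hom_{GL(Y)}(P,Q)\to\Hom_{GL(X)}(P^0,Q^0)$$
is onto for $P=\Delta(\mu)$ and $Q=\nabla(\nu)$. By (G1) and
induction on filtrations, it is onto for all polynomial tilting
modules $P,Q$. Take $P=Y^{\ot n}$ and $Q=\wedge^{\bf b}Y$.
\end{proof}

\section{From $V$ to $\Sch_\lambda V$ in symmetric rigid tensor
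categories}

From now on $\C$ is a symmetric rigid tensor category over $k$.

\subsection{Ranks and Schur functors in $\C$.}
Let $a_m:=\sum_{\sigma\in S_m}{\rm sgn}(\sigma)\sigma$. The {\em
rank} of $V\in\C$ is
$$\rk V:=\sup\{m\ge0\mid a_m\ne0\text{ on }V^{\ot m}\}.$$
This is the invariant ${\rm ad}(V)$ of \cite{ceo}. It is preserved
by duality and does not increase on passing to a subquotient. If
$m+1<p$, then $\rk V\le m$ just means that $\wedge^{m+1}V=0$.

For a partition $\lambda$ of an integer $n<p$, the Schur functor
$\Sch_\lambda V$ is the image on $V^{\ot n}$ of a Young idempotent
of shape $\lambda$. If $\lambda$ has at most $m$ rows, put
$$h_m(\lambda):=\sum_{1\le a<b\le m}(\lambda_a-\lambda_b).$$
This is the height of the $GL_m$-module $\Sch_\lambda(k^m)$. For
instance, it is $n(m-1)$ for $\Sym^n$ and $n(m-n)$ for $\wedge^n$.

\subsection{$G$-objects and flags.}
A {\em $G$-object} in $\C$ is a $k$-linear symmetric monoidal
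functor
$$\Phi:\Tilt(G)\to\C.$$
We do not require $\Phi$ to be faithful, or to extend to an exact
functor on $\Rep(G)$. The defining functors
$\Tilt(SL_2)\to\Ver_{p^n}$ of \cite{beo} are examples which have
neither property.

A {\em flag} of $\Phi$ is a nonzero morphism
$x:\Phi(T(\lambda))\to N$, where $\hgt(\lambda)>0$ and $N\in\C$ is
invertible, such that
\begin{equation}\label{flag}
x^{\ot r}\circ\Phi(g)=0
\end{equation}
for all $r\ge1$ and all morphisms $g:T\to T(\lambda)^{\ot r}$ in
$\Tilt(G)$ with $\hgt(T)<r\hgt(\lambda)$. We call $\Phi$ {\em
irreducible} if it has no flag.

\begin{example}\label{groups}
Let $\Gamma\subseteq G$ be a subgroup scheme, and let
$\Phi:\Tilt(G)\to\Rep(\Gamma)$ be the restriction functor. By (G4)
and Lemma \ref{cover}, condition (\ref{flag}) says that $x^{\ot r}$
factors through $\nabla(r\lambda)$ for all $r$. So a flag amounts to
a $\Gamma$-fixed $k$-point of the partial flag variety
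$\Proj\bigoplus_r\nabla(r\lambda)$. Hence $\Phi$ is irreducible if
and only if $\Gamma$ lies in no proper parabolic subgroup of $G$
defined over $k$. This is Serre's notion of irreducibility.
\end{example}

\subsection{The main results.}

\begin{theorem}\label{main}
For $1\le i\le r$, let $1\le m_i<p$, and let $\lambda^{(i)}$ be a
partition of an integer less than $p$, with at most $m_i$ rows. Set
$H:=\sum_ih_{m_i}(\lambda^{(i)})$. The following conditions are
equivalent.

(a) $H<p$.

(b) For every symmetric rigid tensor category $\C$ over $k$ and all
semisimple objects $V_i\in\C$ with $\rk V_i=m_i$, the object
$\Sch_{\lambda^{(1)}}V_1\ot\cdots\ot\Sch_{\lambda^{(r)}}V_r$ is
semisimple.
\end{theorem}

\begin{corollary}\label{serre}
Let $V_1,\dots,V_r\in\C$ be nonzero semisimple objects such that
$\sum_i(\rk V_i-1)<p$. Then $V_1\ot\cdots\ot V_r$ is semisimple.
\end{corollary}

The implication (a)$\Rightarrow$(b) will be deduced from the
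following theorem.

\begin{theorem}\label{general}
Let $G$ be a split connected reductive group over $k$, and let
$\Phi$ be an irreducible $G$-object in $\C$. Let $X$ be a $G$-module
with $\hgt(X)<p$ or, more generally, one all of whose exterior
powers are tilting. Then $\Phi(X)$ is semisimple.
\end{theorem}

\begin{example}
1) Let $V\in\C$ be semisimple of rank $m$, where $2\le m<p$. Then
$\Sym^nV$ is semisimple if $n(m-1)<p$, and $\wedge^nV$ is semisimple
if $n\le m$ and $n(m-n)<p$. Also, $V\ot V^*$ is semisimple if
$2m-2<p$.

2) Let $L_1,\dots,L_{p-1}$ be the simple objects of $\Ver_p$. The
object $\bigoplus_i L_i^{\oplus n_i}$ has rank at most
$\sum_i in_i$, since it is the semisimplification of a
representation of $\mathbb{Z}/p$ of that dimension. Call this number
its size. By Corollary \ref{serre}, the tensor product of two
semisimple representations of any affine group scheme in $\Ver_p$ is
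semisimple, if their sizes add up to less than $p+2$.

3) Let $k$ be algebraically closed. A $G$-completely reducible
subgroup scheme of $G$ is irreducible in a Levi subgroup, and
heights do not increase on restriction to a Levi subgroup (see 4.2).
So by Example \ref{groups}, Theorem \ref{general} gives new proofs
of the semisimplicity theorems of \cite{s1}, \cite{s3}, \cite{d2}
and \cite{bdp}.
\end{example}

\begin{remark}
Let $p>2$. Tensoring with an odd line preserves semisimplicity and
interchanges symmetrizers and antisymmetrizers (as in \cite{g},
Remark 4.2). Hence in Corollary \ref{serre} one may, for any of the
$V_i$, define the rank by means of $\sum_{\sigma\in S_m}\sigma$ in
place of $a_m$.
\end{remark}

The remaining subsections prepare the proofs, which are completed in
Section 4.

\subsection{The $G$-object defined by objects of small rank.}

\begin{lemma}\label{inv}
A nonzero object $N\in\C$ with $c_{N,N}=id$ is invertible.
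\end{lemma}

\begin{proof}
Dualizing the second factor identifies $\End(N\ot N)$ with
$\End(N\ot N^*)$. It takes the identity to the identity, and
$c_{N,N}$ to $coev_N\circ ev_N\circ c_{N,N^*}$. So $N\ot N^*$ is a
nonzero direct summand of $\unit$.
\end{proof}

The following consequence of classical invariant theory is familiar
(cf. \cite{beeo}).

\begin{lemma}\label{functor}
Let $V,V_1,\dots,V_r\in\C$ be nonzero objects of ranks
$m,m_1,\dots,m_r<p$.

1) We have $\dim V=m$ in $k$.

2) If $V=\bigoplus_iV_i$ then $m=\sum_im_i$.

3) Let $E_i=k^{m_i}$ and $G=\prod_iGL(E_i)$. There is a $G$-object
$\Phi$ with $\Phi(E_i)=V_i$ for all $i$.
\end{lemma}

\begin{proof}
1) We have $a_{m+1}=(1-\sum_{j\le m}(j,m+1))(a_m\ot id)$. Taking the
trace over the last factor of $V^{\ot m+1}$ gives $0=(\dim V-m)a_m$.

2) Let $n=\sum_im_i$. The diagonal component of $a_n$ on the direct
summand $\bigotimes_iV_i^{\ot m_i}$ of $V^{\ot n}$ is
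$\bigotimes_ia_{m_i}\ne0$. Hence $n\le m<p$. By 1), $n$ and $m$ are
congruent modulo $p$, so they are equal.

3) Let $E=k^m$, and let $\mathcal{B}$ be the free $k$-linear rigid
symmetric monoidal category on an object of dimension $m$
(\cite{d1}, Section 10). It has functors to $\Rep(GL(E))$ and, by
1), to $\C$, which send the generator to $E$ and to $V$. By duality,
each nonzero $\Hom$ space of $\mathcal B$ between mixed tensor
powers is identified with some $k[S_n]$. By \cite{dp}, Theorems 4.1
and 4.2, the map $k[S_n]\to\End_{GL(E)}(E^{\ot n})$ is onto; its
kernel is zero for $n\le m$, and is the ideal generated by $a_{m+1}$
for $n>m$. Therefore the functor to $\C$ factors through the full
subcategory of $\Rep(GL(E))$ formed by tensor products of copies of
$E$ and $E^*$.

Apply this to each $V_i$. Since $\Hom$ spaces between external
tensor products are tensor products of $\Hom$ spaces, we obtain
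$\Phi$ on tensor products of copies of the $E_i$ and $E_i^*$. It
extends to direct sums and direct summands. Since $m_i<p$, these
include all $\wedge^jE_i$ and $\wedge^jE_i^*$. By (G2) and (G3) they
therefore exhaust $\Tilt(G)$.
\end{proof}

\begin{proposition}\label{irred}
In Lemma \ref{functor}, 3), if all the $V_i$ are simple then $\Phi$
is irreducible.
\end{proposition}

\begin{proof}
Suppose that $x:\Phi(T(\lambda))\to N$ is a flag. Since
$\hgt(\lambda)>0$, there are a factor $GL(E)$ of $G$, with $E=E_i$
of dimension $m=m_i$, and an integer $0<s<m$, such that
$\lambda-\omega$ is dominant, where $\omega$ is the highest weight
of $\wedge^sE$. Write $V=V_i$ and put
$$T_\pm:=T(\lambda-\omega)\ot\wedge^{s\pm1}E.$$
As $\hgt(\wedge^jE)=j(m-j)$, we have
\begin{equation}\label{drop}
\hgt(T_-\ot T_+)=2\hgt(\lambda)-2.
\end{equation}

The multiplication $\wedge^{s-1}E\ot E\to\wedge^sE$ and the
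contraction $E^*\ot\wedge^{s+1}E\to\wedge^sE$ are split surjections.
Indeed, composing them with the natural maps in the opposite
direction gives the nonzero scalars $s$ and $m-s$. By (G3),
$T(\lambda)$ is a direct summand of $T(\lambda-\omega)\ot\wedge^sE$.
So there are split surjections
$$g_-:T_-\ot E\to T(\lambda),\qquad g_+:E^*\ot T_+\to T(\lambda).$$
The morphisms $x\circ\Phi(g_\pm)$ are then nonzero, and so are their
adjoints
$$b_-:\Phi(T_-)\to N\ot V^*,\qquad b_+:\Phi(T_+)\to V\ot N.$$
The targets are simple, so $b_-$ and $b_+$ are surjective. Now let
$$g:=(g_-\ot g_+)\circ(id\ot coev_E\ot id):
T_-\ot T_+\to T(\lambda)^{\ot2}.$$
By the axioms of duality,
$$x^{\ot2}\circ\Phi(g)=(id_N\ot ev_V\ot id_N)\circ(b_-\ot b_+).$$
This morphism is nonzero, since $b_-\ot b_+$ is surjective. In view
of (\ref{drop}), this contradicts (\ref{flag}).
\end{proof}

\subsection{Generators for covariants.}
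In this subsection and the next, $M$ is a tilting $G$-module and
$A=\bigoplus_{d\ge0}A_d$ is a commutative graded $G$-algebra with
$A_0=k$ and $A_1=M$. We assume that
\begin{equation}\label{goodalg}
\text{each multiplication map $\pi_d:M^{\ot d}\to A_d$ is onto, with
good kernel.}
\end{equation}
Then $A$ is finitely generated and each $A_d$ is good.

A {\em covariant} of degree $d\ge1$ is a $G$-map $f:T\to A_d$ with
$T$ tilting, and its {\em height} is $\hgt(T)$. The product of
$f:T\to A_d$ and $f':T'\to A_{d'}$ is the covariant
$f\cdot f':T\ot T'\to A_{d+d'}$.

\begin{lemma}\label{generators}
There are finitely many covariants $f_i:T(\lambda_i)\to A_{d_i}$
with the following property. Every covariant $f:T\to A_d$ is a sum
of maps $f_I\circ g$, where $f_I=f_{i_1}\cdots f_{i_t}$ is a product
of degree $d$ and height at most $\hgt(T)$, and $g$ is a morphism in
$\Tilt(G)$.
\end{lemma}

\begin{proof}
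By (G5), the algebra $A^{G^+}$ is generated by finitely many weight
vectors $v_i$, of weights $\lambda_i$ and degrees $d_i\ge1$. Each
$v_i$ is the image of the highest weight vector under a map
$\Delta(\lambda_i)\to A_{d_i}$. By (G1) and (G3), this map extends
to $f_i:T(\lambda_i)\to A_{d_i}$. For $I=(i_1,\dots,i_t)$, the
source $T_I$ of $f_I$ has highest weight
$\lambda_I:=\sum_j\lambda_{i_j}$, and $f_I$ sends its highest weight
vector to $v_I:=\prod_jv_{i_j}$.

Fix $d$ and write $B_h:=(A_d)_{\le h}$. We show by induction on $h$
that every covariant $f:T\to B_h$ is a sum of maps $f_I\circ g$ with
$\hgt(\lambda_I)\le h$. Taking $h=\hgt(T)$ will give the lemma. The
induction starts with $B_{-1}=0$.

The sum of the weight spaces of height $h$ in $B_h$ equals the sum
of the weight spaces of height $h$ in $A_d^{G^+}$. So it has a basis
of monomials $v_I$, $I\in\mathcal I$. It maps isomorphically to the
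corresponding part of $Q:=B_h/B_{h-1}$. By (G4), $Q$ is a direct sum
of dual Weyl modules of height $h$, and the maps $f_I$ induce a map
$$\psi:\bigoplus_{I\in\mathcal I}\nabla(\lambda_I)
=\bigoplus_{I\in\mathcal I}T_I/(T_I)_{\le h-1}\longrightarrow Q.$$
By construction, $\psi$ is bijective on weight spaces of height $h$.
Every nonzero submodule of its source has a weight of height $h$, so
$\psi$ is injective. The source and the target have the same dual
Weyl summands, so $\psi$ is an isomorphism.

Thus $\bigoplus_{I\in\mathcal I}T_I\to Q$ is onto with good kernel.
By (G1) there are maps $g_I:T\to T_I$ such that
$f-\sum_If_I\circ g_I$ takes values in $B_{h-1}$. The induction
hypothesis applies to this difference.
\end{proof}

\subsection{A Hilbert--Mumford criterion in $\C$.}
Let $\Phi$ be a $G$-object in $\C$. A {\em $\Phi$-point} of $A$ is a
nonzero morphism $y:\Phi(M)\to N$, with $N$ invertible, such that
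for all $d\ge1$ and all morphisms $g:T\to M^{\ot d}$ in $\Tilt(G)$,
\begin{equation}\label{point}
\pi_d\circ g=0\quad\text{implies}\quad y^{\ot d}\circ\Phi(g)=0.
\end{equation}

A covariant $f:T\to A_d$ can be evaluated at a $\Phi$-point. By
(\ref{goodalg}) and (G1), it lifts to $\tilde f:T\to M^{\ot d}$, and
we set
$$f(y):=y^{\ot d}\circ\Phi(\tilde f):\Phi(T)\to N^{\ot d}.$$
By (\ref{point}), this does not depend on the lift. Hence $f(y)$ is
linear in $f$, and
\begin{equation}\label{mult}
(f\circ g)(y)=f(y)\circ\Phi(g),\qquad(f\cdot f')(y)=f(y)\ot f'(y).
\end{equation}

The next proposition is the central step of the paper.

\begin{proposition}\label{hm}
Let $\Phi$ be irreducible and let $y$ be a $\Phi$-point of $A$. Then
there is a covariant $f:T\to A_d$ with $\dim T=1$ and $f(y)\ne0$.
Consequently, $y$ is a split surjection.
\end{proposition}

\begin{proof}
Let the $f_i$ be as in Lemma \ref{generators}. The covariant $id_M$
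has value $y\ne0$, so by (\ref{mult}) some $f_i(y)$ is nonzero. Put
$$\delta:=\min\{\hgt(\lambda_i)/d_i\mid f_i(y)\ne0\}\ge0.$$
If a covariant $f:T\to A_d$ has $f(y)\ne0$, then one of the products
$f_I$ in its expansion has $f_I(y)\ne0$. All the factors of this
product are then nonzero at $y$. Therefore
\begin{equation}\label{slope}
f(y)\ne0\quad\text{implies}\quad\hgt(T)\ge\delta d.
\end{equation}

Let $f:T(\lambda)\to A_d$ be one of the $f_i$ at which the minimum
is attained, and put $x:=f(y)\ne0$. Let $g:T\to T(\lambda)^{\ot r}$
be a morphism in $\Tilt(G)$ with $\hgt(T)<r\hgt(\lambda)=\delta rd$.
The covariant $f^r\circ g$ has degree $rd$, so (\ref{mult}) and
(\ref{slope}) give
$$x^{\ot r}\circ\Phi(g)=(f^r\circ g)(y)=0.$$
If $\hgt(\lambda)$ were positive, $x$ would thus be a flag. Hence
$\hgt(\lambda)=0$, and $T(\lambda)$ is one-dimensional.

Now $x=y^{\ot d}\circ\Phi(\tilde f)$ is a nonzero morphism between
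invertible objects, so it is an isomorphism. It follows that
$$y^{\ot d}=(id_{N^{\ot d-1}}\ot y)\circ(y^{\ot d-1}\ot id)$$
has a section, and so does $id_{N^{\ot d-1}}\ot y$. Since $N$ is
invertible, $y$ has a section.
\end{proof}

Note that the degree $d$ may well be divisible by $p$. The
multilinear lift $\tilde f$ is what spares us a division by $d$.

\subsection{The Pl\"ucker line of a sub-object.}
Let $\Phi$ be any $G$-object, let $X$ be a $G$-module all of whose
exterior powers are tilting, and fix a nonzero sub-object
$U\subseteq\Phi(X)$. For ${\bf a}$ with sum $n$, let
$$U_{\bf a}\subseteq\Phi(\wedge^{\bf a}X)$$
be the image of $U^{\ot n}$ under $\Phi(\pr_{\bf a})$. Then
$U_{\bf a}=U_{a_1}\ot\cdots\ot U_{a_d}$. Since $S_n$ preserves
$U^{\ot n}\subseteq\Phi(X)^{\ot n}$, Lemma \ref{perm} shows that
\begin{equation}\label{stable}
\Phi(g)(U_{\bf a})\subseteq U_{\bf b}\quad\text{for every
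$GL(X)$-map }g:\wedge^{\bf a}X\to\wedge^{\bf b}X.
\end{equation}

We have $U_1=U\ne0$, and $U_j=0$ for $j>\dim X$. Let $u$ be the
largest integer with $U_u\ne0$. Put $D:=U_u$, and let
$$\iota:D\hookrightarrow\Phi(\wedge^uX)$$
be the inclusion. Let $M:=(\wedge^uX)^*$, and let $A$ be the
homogeneous coordinate ring of the Grassmannian of $u$-planes in
$X$. Thus $A_d$ is the dual Weyl module of $GL(X^*)=GL(X)$ attached
to the rectangle $(d^u)$. By (G4), the kernel $K_d$ of
$\pi_d:M^{\ot d}\to A_d$ is a good $GL(X^*)$-module. So by Lemma
\ref{donkin}, $A$ satisfies (\ref{goodalg}) as a $G$-algebra.

\begin{proposition}\label{plucker}
The object $D$ is invertible, and $y:=\iota^*:\Phi(M)\to D^*$ is a
$\Phi$-point of $A$.
\end{proposition}

\begin{proof}
We first verify (\ref{point}). The sections of a good
$GL(X^*)$-filtration of $K_d$ are modules $\nabla(\mu)$, where $\mu$
is a partition of $du$ strictly dominated by $(d^u)$. Such a $\mu$
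has more than $u$ rows, that is, $\mu'_1>u$. By Lemma \ref{cover},
there is a $GL(X)$-surjection $P\to K_d$ with good kernel, where $P$
is a direct sum of modules $\wedge^{\mu'}X^*$ with $\mu_1'>u$. By
Lemma \ref{donkin}, the kernel is also good for $G$. Hence every
$G$-map from a tilting module to $K_d$ factors through $P$.

It is therefore enough to show that $y^{\ot d}\circ\Phi(g)=0$ for
each $GL(X)$-map $g:\wedge^{\mu'}X^*\to M^{\ot d}$ with $\mu_1'>u$.
The dual of this morphism is the restriction of $\Phi(g^*)$ to
$D^{\ot d}=U_{(u,\dots,u)}$. By (\ref{stable}), its image lies in
$U_{\mu'}$, which is zero because $U_{\mu'_1}=0$. This proves
(\ref{point}).

Since $A$ is commutative, (\ref{point}) applies to $g=c_{M,M}-id$.
We get $(c_{D^*,D^*}-id)\circ y^{\ot2}=0$. As $y$ is surjective,
$c_{D^*,D^*}=id$, and Lemma \ref{inv} shows that $D$ is invertible.
\end{proof}

\begin{lemma}\label{cramer}
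If $\iota$ is a split injection, then so is
$U\hookrightarrow\Phi(X)$.
\end{lemma}

\begin{proof}
Let $\varepsilon_j:X\ot\wedge^{j-1}X\to\wedge^jX$ be the
multiplication, and define $\partial_j:\wedge^jX\to\wedge^{j-1}X\ot
X$ by
$$\partial_j(x_1\wedge\cdots\wedge x_j)=\sum_{i=1}^j(-1)^{j-i}
(x_1\wedge\cdots\wedge\widehat{x_i}\wedge\cdots\wedge x_j)\ot x_i.$$
Put
$$\theta:=(\varepsilon_u\ot id_X)\circ(id_X\ot\partial_u):
X\ot\wedge^uX\to\wedge^uX\ot X.$$
Separating the term $i=1$ in $\partial_{u+1}$, we find that
\begin{equation}\label{laplace}
\partial_{u+1}\circ\varepsilon_{u+1}=(-1)^uc_{X,\wedge^uX}+\theta.
\end{equation}
By (\ref{stable}), $\Phi(\partial_u)$ maps $D$ into $U_{u-1}\ot U$.
So $\Phi(\theta)$ maps $\Phi(X)\ot D$ into $\Phi(\wedge^uX)\ot U$.
Composing with a retraction of $\iota$, we obtain a morphism
$$R:\Phi(X)\ot D\to D\ot U.$$
Again by (\ref{stable}), $\Phi(\varepsilon_{u+1})$ maps $U\ot D$
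into $U_{u+1}=0$. So by (\ref{laplace}), the restriction of $R$ to
$U\ot D$ is the isomorphism $(-1)^{u+1}c_{U,D}$. Thus
$U\ot D\hookrightarrow\Phi(X)\ot D$ splits. Since $D$ is invertible,
the lemma follows.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{general}}

\subsection{The proof of Theorem \ref{general}.}
By Theorem \ref{wedge}, in either case all exterior powers of $X$
are tilting. Let $U$ be a nonzero sub-object of $\Phi(X)$, and let
$\iota:D\hookrightarrow\Phi(\wedge^uX)$ be its Pl\"ucker line. By
Proposition \ref{plucker}, $\iota^*$ is a $\Phi$-point of an algebra
which satisfies (\ref{goodalg}). By Proposition \ref{hm}, $\iota^*$
is a split surjection, so $\iota$ is a split injection. By Lemma
\ref{cramer}, $U$ is a direct summand of $\Phi(X)$. Since $U$ was
arbitrary, $\Phi(X)$ is semisimple. \qed

\subsection{(a) implies (b).}
Write $V_i=\bigoplus_jV_{ij}$ with $V_{ij}$ simple of rank $m_{ij}$.
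By Lemma \ref{functor}, $\sum_jm_{ij}=m_i$. Put
$$E_{ij}:=k^{m_{ij}},\quad E_i:=\bigoplus_jE_{ij},\quad
G:=\prod_{i,j}GL(E_{ij}),\quad
X:=\bigotimes_i\Sch_{\lambda^{(i)}}E_i.$$
By Lemma \ref{functor} and Proposition \ref{irred}, there is an
irreducible $G$-object $\Phi$ with $\Phi(E_{ij})=V_{ij}$. Our Schur
functors are images of idempotents, so
$\Phi(X)\cong\bigotimes_i\Sch_{\lambda^{(i)}}V_i$.

The group $G$ is a Levi subgroup of $\tilde G:=\prod_iGL(E_i)$, and
$X$ has height $H$ as a $\tilde G$-module. The $G$-height of a
weight $\nu$ of $X$ is at most
$\sum_\alpha|\langle\nu,\alpha^\vee\rangle|$, where $\alpha$ runs
over the positive roots of $\tilde G$. This sum is the
$\tilde G$-height of the dominant conjugate of $\nu$. So the
$G$-height of $X$ is at most $H<p$, and $\Phi(X)$ is semisimple by
Theorem \ref{general}. \qed

Corollary \ref{serre} follows. If all the ranks are less than $p$,
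take $\lambda^{(i)}=(1)$. Otherwise one object has rank $p$ and all
the others have rank $1$. The latter are invertible by Lemma
\ref{inv}, and the claim is clear.

\subsection{(b) implies (a).}
Suppose that $H\ge p$. Then some $m_i$ is at least $2$, so $p\ge3$.
As in \cite{s1}, we use representations of $SL_2$. Take
$\C=\Rep(SL_2)$ and $V_i=\Sym^{m_i-1}(k^2)$. These modules are
simple and tilting, so $Y:=\bigotimes_i\Sch_{\lambda^{(i)}}V_i$ is
tilting. Assume that $Y$ is semisimple. Then it is a direct sum of
simple modules of the form $\nabla(a)$. By Steinberg's tensor
product theorem, each $a$ which occurs satisfies
\begin{equation}\label{steinberg}
a<p\quad\text{or}\quad a\equiv-1\pmod p.
\end{equation}

Let $\lambda$ be the highest weight of $Y$ as a module over
$\prod_iGL(V_i)$. A vector of weight $\nu$ for this group has
$SL_2$-weight $\hgt(\nu)$. Let $n_j$ be the multiplicity of the
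$SL_2$-weight $H-2j$ in $Y$. Then $\nabla(H-2j)$ occurs
$n_j-n_{j-1}$ times, as long as $H-2j\ge0$. Since $n_0=1$,
(\ref{steinberg}) gives $H\equiv-1\pmod p$, and so $H\ge2p-1$.

The number $n_1$ counts the simple roots $\alpha$ with
$\langle\lambda,\alpha^\vee\rangle>0$. If $n_1\ge2$ then $a=H-2$
occurs, contrary to (\ref{steinberg}).

So there is just one such root, say the $s$th simple root $\alpha_s$
of a factor $GL_m$. With $t:=\langle\lambda,\alpha_s^\vee\rangle$,
we have $H=ts(m-s)$. Each of $t$, $s$, $m-s$ is less than $p$, so at
least two of them exceed $1$. In particular $m\ge3$ and $p\ge5$. Now
$\lambda-2\alpha_s$ is a weight of $Y$ if $t>1$, as is
$\lambda-\alpha_s-\alpha_{s-1}$ if $s>1$, and
$\lambda-\alpha_s-\alpha_{s+1}$ if $m-s>1$. Hence $n_2\ge2$, and
$a=H-4\ge p$ occurs. This again contradicts (\ref{steinberg}). So
$Y$ is not semisimple, and Theorem \ref{main} is proved. \qed

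\subsection{From $\Sch_\lambda V$ back to $V$.}
We finish by showing that in the range of Theorem \ref{main} the
converse holds with no exceptional dimensions. We use three results
of \cite{g}. In (C2) and (C3), $\lambda$ is a partition of a
positive integer less than $p$, with $l$ rows and $q$ columns, and
$\Sch_\lambda V$ is assumed to be semisimple.

\begin{itemize}
\item[(C1)] If $V\ot W$ is semisimple and $\dim W\ne0$, then $V$ is
semisimple (Theorem 2.3; in the symmetric case this is due to Serre
\cite{s2}).

\item[(C2)] The object $V$ is semisimple unless $\dim V$ lies in the
image in $k$ of a certain set $F(\lambda)\subseteq\{-q,\dots,l\}$.
This set does not contain $-1$ if $q=1$, and it is empty if
$\lambda=(2,1)$ (Theorem 4.3).

\item[(C3)] A surjection $V\to B$ splits if
$\dim B\notin\{1-q,\dots,l-1\}$ in $k$ (Proposition 4.21 with $i=1$;
see Section 5.2.1 there).
\end{itemize}

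\begin{corollary}\label{iff}
In the notation of Theorem \ref{main}, suppose that $H<p$ and that
$h_{m_i}(\lambda^{(i)})>0$ for all $i$. Let $V_i\in\C$ have rank
$m_i$. Then $\bigotimes_i\Sch_{\lambda^{(i)}}V_i$ is semisimple if
and only if every $V_i$ is semisimple.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{main}. Assume that the tensor product
is semisimple, and let $(V,m,\lambda)$ be any of the triples
$(V_i,m_i,\lambda^{(i)})$. By Lemma \ref{functor}, deleting a column
of length $m$ from $\lambda$ changes $\Sch_\lambda V$ by an
invertible factor. So we may assume that $\lambda$ has fewer than
$m$ rows, and $q\ge1$ columns. Then
\begin{equation}\label{small}
m+q-2\le(m-1)q\le h_m(\lambda)<p.
\end{equation}
If $r\ge2$ then $h_m(\lambda)\le p-2$, so $m+q-1<p$, and Weyl's
dimension formula shows that $\dim\Sch_\lambda V\ne0$ in $k$. This
holds for every factor. By (C1), each $\Sch_\lambda V$ is therefore
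semisimple.

Since $\dim V=m$, (C2) shows that $V$ is semisimple unless $q\ge2$
and $m+q\ge p$. In that case (\ref{small}) gives $(m-2)(q-1)\le1$.
So either $\lambda=(q)$, or $m=3$ and $\lambda$ is $(2,1)$ or
$(2,2)$. The case $(2,1)$ is covered by (C2). For $m=3$ the object
$\Sch_{(2,2)}V$ is $\Sym^2V^*$ up to an invertible factor, so this
case reduces to $\lambda=(q)$.

Finally, let $\lambda=(q)$, and let $0\to A\to V\to B\to0$ be exact,
with $A,B\ne0$. The ranks of $A$ and $B$ lie between $1$ and $m$,
and their sum is congruent to $m$ modulo $p$. Hence
$1\le\rk B\le m-1$. By (\ref{small}), $\rk B+q-1<p$, so
$\dim B\notin\{1-q,\dots,0\}$ in $k$. The sequence splits by (C3),
and $V$ is semisimple.
\end{proof}

\begin{thebibliography}{BEEO}

\bibitem[BDP]{bdp} V. Balaji, P. Deligne and A. J. Parameswaran, On
complete reducibility in characteristic $p$ (with an appendix by Z.
Yun), {\em \'Epijournal G\'eom. Alg\'ebrique} {\bf 1} (2017),
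Article 3.

\bibitem[BEO]{beo} D. Benson, P. Etingof and V. Ostrik, New
incompressible symmetric tensor categories in positive
characteristic, {\em Duke Math. J.} {\bf 172} (2023).

\bibitem[BEEO]{beeo} J. Brundan, I. Entova-Aizenbud, P. Etingof and
V. Ostrik, Semisimplification of the category of tilting modules for
$GL_n$, {\em Adv. Math.} {\bf 375} (2020).

\bibitem[C]{c} C. Chevalley, {\em Th\'eorie des groupes de Lie,
III}, Hermann, Paris, 1955.

\bibitem[CEO]{ceo} K. Coulembier, P. Etingof and V. Ostrik, On
Frobenius exact symmetric tensor categories (with an appendix by A.
Kleshchev), {\em Ann. of Math.} {\bf 197} (2023).

\bibitem[DP]{dp} C. De Concini and C. Procesi, A characteristic free
approach to invariant theory, {\em Adv. Math.} {\bf 21} (1976).

\bibitem[D1]{d1} P. Deligne, La cat\'egorie des repr\'esentations du
groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel,
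in {\em Algebraic groups and homogeneous spaces}, Tata Inst. Fund.
Res., Mumbai, 2007.

\bibitem[D2]{d2} P. Deligne, Semi-simplicit\'e de produits
tensoriels en caract\'eristique $p$, {\em Invent. Math.} {\bf 197}
(2014).

\bibitem[DM]{dm} H. Derksen and V. Makam, Weyl's polarization
theorem in positive characteristic, arXiv:1803.03602.

\bibitem[FLS]{fls} V. Franjou, J. Lannes and L. Schwartz, Autour de
la cohomologie de Mac Lane des corps finis, {\em Invent. Math.} {\bf
115} (1994).

\bibitem[FP]{fp} E. Friedlander and B. Parshall, Cohomology of Lie
algebras and algebraic groups, {\em Amer. J. Math.} {\bf 108}
(1986).

\bibitem[G]{g} S. Gelaki, Semisimplicity in symmetric rigid tensor
categories, {\em J. Algebra} {\bf 324} (2010); arXiv:1002.2624.

\bibitem[Gre]{gre} J. A. Green, {\em Polynomial representations of
$GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem[Gro]{gr} F. Grosshans, {\em Algebraic homogeneous spaces
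and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[IMP]{imp} S. Ilangovan, V. B. Mehta and A. J. Parameswaran,
Semistability and semisimplicity in representations of low height in
positive characteristic, in {\em A tribute to C. S. Seshadri},
Birkh\"auser, Basel, 2003.

\bibitem[J]{j} J. C. Jantzen, {\em Representations of algebraic
groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[K]{k} G. Kempf, Instability in invariant theory, {\em Ann.
of Math.} {\bf 108} (1978).

\bibitem[M]{mc} G. McNinch, Semisimplicity of exterior powers of
semisimple representations of groups, {\em J. Algebra} {\bf 225}
(2000).

\bibitem[N]{n} L. Ness, A stratification of the null cone via the
moment map (with an appendix by D. Mumford), {\em Amer. J. Math.}
{\bf 106} (1984).

\bibitem[RR]{rr} S. Ramanan and A. Ramanathan, Some remarks on the
instability flag, {\em T\^ohoku Math. J.} {\bf 36} (1984).

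\bibitem[S1]{s1} J.-P. Serre, Sur la semi-simplicit\'e des produits
tensoriels de repr\'esentations de groupes, {\em Invent. Math.} {\bf
116} (1994).

\bibitem[S2]{s2} J.-P. Serre, Semisimplicity and tensor products of
group representations: converse theorems (with an appendix by W.
Feit), {\em J. Algebra} {\bf 194} (1997).

\bibitem[S3]{s3} J.-P. Serre, 1998 Moursund Lectures at the
University of Oregon, arXiv:math/0305257.

\end{thebibliography}

\end{document}
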